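\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{{\rm d}}
\newcommand{\ethb}{\bar\eth}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness of Extremal Kerr--(anti-)de Sitter Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study four-dimensional Einstein spacetimes which contain a rotating degenerate Killing horizon with a spherical cross-section of area $|S|$. No asymptotic or other global condition is imposed. We prove that, unless $\Lambda|S|$ belongs to a countable set defined by a Sturm--Liouville problem, the metric agrees to infinite order at the horizon with an extremal Kerr--(anti-)de Sitter metric or with its near-horizon geometry. The countable set contains $0$ and misses the whole rotating Nariai branch.

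The two metrics then coincide near the horizon if the spacetime is analytic. They also coincide for smooth spacetimes on the Nariai branch, and for smooth axisymmetric spacetimes on the black hole branch, with either sign of $\Lambda$.

For every value of $\Lambda|S|$, we show that an analytic spacetime of this kind is axisymmetric near the horizon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\mathcal M,g)$ be a smooth four-dimensional Lorentzian manifold satisfying
\begin{equation}\label{ein}
Ric=\Lambda g .
\end{equation}
Suppose that a Killing field $\xi$ has a degenerate horizon $\cH$. Thus $\cH$ is a null hypersurface along which $\xi$ is a nowhere vanishing normal and the differential of $g(\xi,\xi)$ is zero. Let $S\subset\cH$ be an embedded 2-sphere transverse to $\xi$. In Gaussian null coordinates based on $S=\{v=r=0\}$ we have $\xi=\partial_v$ and
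\begin{equation}\label{gnc}
g=\alpha\,\der v^2+2\,\der v\,\der r+2\,\beta\,\der v+\mu .
\end{equation}
Here $\alpha$, $\beta$, $\mu$ are a function, a 1-form and a metric on $S$, depending on $r$, with
\[
\alpha=r^2F+O(r^3),\qquad \beta=rh+O(r^2),\qquad \mu=\gamma+O(r).
\]
We call $(\gamma,h,F)$ the \emph{horizon data}, and we call the horizon \emph{rotating} if $h\not\equiv0$.

Since nothing depends on $v$, we regard (\ref{gnc}) as a metric on $\R\times(-r_0,r_0)\times S$, and `near the horizon' means for small $|r|$. A \emph{cross-section} is a graph over $S$ in $\cH=\{r=0\}$. Each cross-section is identified with $S$ along the orbits of $\xi$ and has its own Gaussian null coordinates. The horizon data do not depend on the cross-section. We call $g$ \emph{axisymmetric} if, near the horizon, there is an effective isometric circle action preserving $\xi$ and some cross-section.

Dunajski and Lucietti \cite[Theorem 1.2]{DL}, completing the axisymmetric classification in \cite{KuL}, proved that the data of a rotating horizon on $S^2$ are always those of an extremal Kerr--(anti-)de Sitter metric. For these metrics $\Lambda|S|$ takes every value in $(-\infty,4\pi)$, where $|S|$ is the area of $\gamma$. The problem considered here is whether the spacetime itself must be Kerr--(anti-)de Sitter, or else its near-horizon geometry.

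We prove that it must, for all but countably many values of $\Lambda|S|$. More precisely, we define a countable set
\[
\cE\subset\big(-\infty,(6-2\sqrt3)\pi\big)
\]
and show that for $\Lambda|S|\notin\cE$ the metric $g$ has the same Taylor series at $\cH$ as one of these two models. It equals the model near the horizon in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is analytic;
\item[(b)] $g$ is smooth and $\Lambda|S|>(6-2\sqrt3)\pi$;
\item[(c)] $g$ is smooth and axisymmetric and $\Lambda|S|<(6-2\sqrt3)\pi$.
\end{itemize}
These are Theorems \ref{analytic} and \ref{smooth}. We also prove that every analytic $g$ with a rotating horizon is axisymmetric, whatever the value of $\Lambda|S|$ (Theorem \ref{axial}).

\subsection{Motivation}
The classical proofs of black hole uniqueness do not work when $\Lambda\neq0$. For a degenerate horizon one can instead try to determine the metric from the horizon data, order by order in $r$. The idea goes back to Moncrief and Isenberg \cite{MI}, who treated toroidal horizons.

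The first order was studied by Li and Lucietti. They proved uniqueness of the \emph{axisymmetric} first order deformations of the extremal Kerr horizon \cite{LL1} and of its analogue with a cosmological constant \cite{LL2}.

The non-rotating case, $h=0$ and $\Lambda|S|=4\pi$, was solved to all orders by Katona and Lucietti \cite{KL}: an analytic spacetime with such a horizon is extremal Schwarzschild--de Sitter or Nariai. Katona \cite{Ka} proved a charged version, in which a non-generic set of horizons has to be excluded.

The closest result to ours is due to Zhou \cite{Zh}. It concerns the rotating Nariai branch $\Lambda|S|>(6-2\sqrt3)\pi$, on which the event horizon merges with the cosmological horizon. Zhou proved that on this branch a smooth metric is determined by its Taylor series. He determined the series, by a coercivity estimate, when the rotation parameter $a$ and the horizon radius $b$ satisfy $a^2/b^2\le1/8$, that is for $\Lambda|S|\ge84\pi/23$. The branch extends to $a^2/b^2=2\sqrt3-3$.

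The extremal black holes proper, in which the event horizon merges with the inner horizon, have $\Lambda|S|<(6-2\sqrt3)\pi$. This range includes all of $\Lambda<0$ and is not reached by the all-order results above. Horowitz, Kolanowski and Santos \cite{HKS} argued from linear perturbation theory and numerical solutions that generic deformations of such black holes have non-smooth horizons. Cases (a) and (c) give a nonlinear theorem of this kind. For $\Lambda=0$, an axial Killing field near a degenerate horizon of an analytic stationary spacetime was constructed by Huang, Li and Zhu \cite{HLZ}. Table \ref{tab} shows the resulting picture.

\begin{table}[h]
\small
\begin{tabular}{|c|c|c|c|}\hline
$\Lambda|S|/\pi$ & Horizon & Analytic $g$ & Smooth $g$\\ \hline\hline
$4$ & non-rotating & \cite{KL} & \cite{Zh}\\ \hline
$[\frac{84}{23},4)$ & Nariai branch & \cite{Zh} & \cite{Zh}\\ \hline
$(6-2\sqrt3,\frac{84}{23})$ & Nariai branch & Thm \ref{analytic} & Thm \ref{smooth}\\ \hline
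$6-2\sqrt3$ & triple horizon & Thm \ref{analytic} & to infinite order\\ \hline
$(0,6-2\sqrt3)$ & dS black hole & Thm \ref{analytic} & Thm \ref{smooth} (axisymmetric)\\ \hline
$(-\infty,0)$ & AdS black hole & Thm \ref{analytic} & Thm \ref{smooth} (axisymmetric)\\ \hline
\end{tabular}
\medskip
\caption{Uniqueness near a degenerate horizon. In the last two rows $\Lambda|S|\notin\cE$.}\label{tab}
\end{table}

In Sections \ref{models}--\ref{solving} we differentiate (\ref{ein}) across the horizon, obtain one constraint on $S$ at each order, and solve these constraints. Section \ref{secan} draws the conclusions for analytic metrics. Section \ref{secsm} contains the unique continuation argument for smooth metrics.

The indices $j,k,l$ on tensors refer to $S$. A dot denotes $\partial_r$. From now on all horizons are rotating.

\section{Kerr--(anti-)de Sitter horizons: Models and closed system}\label{models}

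\subsection{The models}
Let $b>0$ be such that $z=\Lambda b^2$ lies in $(-1,1)$, and define $a>0$, $M>0$ and $\delta\in(-1,1)$ by
\[
a^2=\frac{3(1-z)}{3+z}\,b^2,\qquad M=\frac{(3-z)^2}{3(3+z)}\,b,\qquad \delta=\frac{\Lambda a^2}{3}=\frac{z(1-z)}{3+z}.
\]
These are exactly the parameters with $a>0$ and $1+\Lambda a^2/3>0$ for which $R=b$ is a multiple root of the radial polynomial:
\[
(R^2+a^2)\big(1-\tfrac13\Lambda R^2\big)-2MR=(R-b)^2\hat A(R).
\]
We put
\begin{equation}\label{A}
A=\hat A(b)=\frac{3-6z-z^2}{3+z}.
\end{equation}
On the sphere with coordinates $x\in[-a,a]$ and $\varphi$, where $\varphi$ has period $2\pi(a^2+b^2)/(a(1+\delta))$, let
\[
Q=(a^2-x^2)\big(1+\tfrac13\Lambda x^2\big),\qquad f=x+ib,\qquad \Gamma=|f|^2,\qquad B=Q/\Gamma .
\]
For $c\in\R$ write $R=b+c\rho$, $\Sigma=R^2+x^2$, and define for small $|\rho|$
\begin{equation}\label{gc}
\boxed{\begin{aligned}
g_c={}&-\frac{\rho^2\hat A}{\Sigma}\varpi^2+2\,\der\rho\,\varpi+\frac{\Sigma}{Q}\der x^2\\
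&+\frac Q\Sigma\Big(\frac{R^2+a^2}{b^2+a^2}\der\varphi-\rho(R+b)\der v\Big)^2,\\
\varpi={}&\Gamma\der v+c\,\frac{a^2-x^2}{a^2+b^2}\der\varphi .
\end{aligned}}
\end{equation}
For $c\neq0$ this is the extremal Kerr--(anti-)de Sitter metric \cite{Ca}, in ingoing coordinates which rotate with the horizon $R=b$. The constant $c$ only fixes the normalisation of $\xi=\partial_v$. The metric $g_0$ is the near-horizon geometry. Modulo terms containing $\partial_v$, the inverse metric is given by
\begin{equation}\label{inv}
\Sigma\,g_c^{-1}\equiv\rho^2\hat A\,\partial_\rho^2+2\rho(R+b)\,\partial_\rho\partial_\varphi+Q\,\partial_x^2+\frac{\Gamma^2}{Q}\partial_\varphi^2 .
\end{equation}

We always base the Gaussian null coordinates of $g_c$ on $\{v=\rho=0\}$. Then $r=\Gamma\rho+O(\rho^2)$. Using $\der\xi^\flat=\xi^\flat\wedge h$ on $\cH$, we find the same horizon data for all $c$:
\begin{equation}\label{data}
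\gamma=\frac{\der x^2}{B}+B\der\varphi^2,\qquad h=-\frac{\der\Gamma+2bB\der\varphi}{\Gamma},\qquad F=-\frac A\Gamma+\frac{4b^2B}{\Gamma^2}.
\end{equation}
By the theorem of Dunajski and Lucietti we may assume that $g$ has these data too. The area is $8\pi b^2/(1+z)$, so
\begin{equation}\label{area}
\Lambda|S|=\frac{8\pi z}{1+z}.
\end{equation}
This is an increasing function of $z$. The constant $A$ is positive for $z<z_*$ and negative for $z>z_*$, where $z_*=2\sqrt3-3$ corresponds to $\Lambda|S|=(6-2\sqrt3)\pi$.

By \emph{rotations} we mean the flow of $\partial_\varphi$ on $S$. If $g$ is axisymmetric and we use the invariant cross-section, then the circle action preserves $v$, $r$ and the horizon data. As $h$ vanishes only at the two poles, the action is by rotations.

\subsection{The closed system on the horizon}
Let $K$ be the Gauss curvature of $\gamma$. At $r=0$ equation (\ref{ein}) says
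\[
K\gamma_{jk}=\tfrac12h_jh_k-\nabla_{(j}h_{k)}+\Lambda\gamma_{jk},\qquad F=\tfrac12|h|^2-\tfrac12\nabla^jh_j+\Lambda .
\]
We use the complex frame $e=e_1-ie_2$, where $(e_1,e_2)$ is an oriented orthonormal frame. A component of a tensor has spin $p$ if it has $p$ more arguments $e$ than $\bar e$. We write $\eth$ and $\ethb$ for the covariant derivatives along $e$ and $\bar e$. They raise and lower the spin by one, and $\ethb\eth-\eth\ethb=2pK$ on spin $p$.

Put $y=-\frac12h(e)$. The horizon equations and their prolongation are
\begin{equation}\label{closed}
\boxed{\begin{gathered}
\eth y=-y^2,\qquad \ethb y=-|y|^2+2\Psi-\tfrac23\Lambda,\qquad \eth\Psi=-3y\Psi,\\
K=\Psi+\bar\Psi+\tfrac13\Lambda,\qquad F=K+|y|^2 .
\end{gathered}}
\end{equation}
The second equation defines the complex function $\Psi$, and the third follows by commuting $\eth$ and $\ethb$ on $y$. This is a complex form of the closed system of Nurowski and Randall \cite[Section 3.1]{NR}. We write $q=\im\Psi$.

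For the data (\ref{data}) take $e=\sqrt B\,\partial_x-iB^{-1/2}\partial_\varphi$. On spin $p$ we then have
\begin{equation}\label{eth}
\eth=\sqrt B\Big(\partial_x-\frac{pB'}{2B}-\frac iB\partial_\varphi\Big),\qquad
\ethb=\sqrt B\Big(\partial_x+\frac{pB'}{2B}+\frac iB\partial_\varphi\Big),
\end{equation}
and
\[
y=\frac{\sqrt B}{f},\qquad \Psi=-\frac{iM}{f^3}.
\]
In particular $\Psi$ vanishes nowhere.

\section{Transverse prolongation of the Einstein equations}\label{prolong}

We need the following components of the Ricci tensor of (\ref{gnc}); see \cite{MI} and \cite[Appendix A]{KL}. In these four formulas $\nabla$, $\mathcal R_{jk}$ and all contractions refer to $\mu$, and $\sqrt\mu$ stands for $\sqrt{\det\mu}$.
\begin{align*}
R_{rr}={}&-\tfrac12\mu^{jk}\ddot\mu_{jk}+\tfrac14|\dot\mu|^2,\\
R_{rj}={}&\frac1{2\sqrt\mu}\partial_r\big[\sqrt\mu\,(\dot\beta_j-\beta^k\dot\mu_{jk})\big]+\tfrac12\nabla^k\dot\mu_{jk}-\tfrac12\nabla_j\tr\dot\mu,\\
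R_{rv}={}&\frac1{2\sqrt\mu}\partial_r\big[\sqrt\mu\,(\dot\alpha-\beta^j\dot\beta_j)\big]+\tfrac12\nabla^j\dot\beta_j,\\
R_{jk}={}&\frac1{2\sqrt\mu}\partial_r\Big[\sqrt\mu\,\big(2\nabla_{(j}\beta_{k)}+(\alpha-|\beta|^2)\dot\mu_{jk}\big)\Big]+\tfrac12\nabla_l(\beta^l\dot\mu_{jk})+\mathcal R_{jk}\\
&-\tfrac12(\dot\beta_j-\beta^l\dot\mu_{jl})(\dot\beta_k-\beta^l\dot\mu_{kl})-\dot\mu_{l(j}\nabla^l\beta_{k)}-\tfrac12(\alpha-|\beta|^2)\dot\mu_{jl}\dot\mu^l{}_k .
\end{align*}

Let $g$ and $\tilde g$ be two solutions of (\ref{ein}) of the form (\ref{gnc}), and let $n\geq1$. We say that they \emph{agree to order} $n-1$ if
\begin{gather*}
\mu-\tilde\mu=r^n\sigma+O(r^{n+1}),\qquad \beta-\tilde\beta=r^{n+1}\eta+O(r^{n+2}),\\
\alpha-\tilde\alpha=r^{n+2}\varkappa+O(r^{n+3})
\end{gather*}
for some tensors $\sigma,\eta,\varkappa$ on $S$. Agreement to order $0$ is equality of the horizon data. Put
\[
t=\tr_\gamma\sigma=\sigma(e,\bar e),\qquad w=\sigma(e,e),\qquad \zeta_j=(n+1)\eta_j-n\sigma_{jk}h^k .
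\]
We subtract the Einstein equations for the two metrics and keep the lowest power of $r$ in each. From here on $\nabla$ refers to $\gamma$.

The coefficients of $r^{n-2}$ in $R_{rr}$ and of $r^{n-1}$ in $R_{rj}$ give
\begin{equation}\label{zeta}
(n-1)t=0,\qquad \zeta_j=\nabla_jt-\nabla^k\sigma_{jk}-\tfrac12th_j .
\end{equation}
The coefficient of $r^n$ in $R_{rv}$ is $\frac12(n+1)(n+2)\varkappa$ plus terms linear in $\sigma$ and $\eta$. Hence $\sigma=0$ implies $\eta=0$ and $\varkappa=0$.

The coefficient of $r^n$ in $R_{jk}-\Lambda\mu_{jk}$ is, modulo a multiple of $\gamma_{jk}$, the sum of
\[
\big(\tfrac12n(n+1)(F-|h|^2)+K-\Lambda\big)\sigma_{jk}
\]
and the five terms on the left below. On the right we list their values on $e\otimes e$.
\begin{align*}
(n+1)\nabla_{(j}\eta_{k)}&\ \longmapsto\ \eth(\zeta(e))-n\,\eth(\bar yw+yt),\\
(n+1)h^l\big(\tfrac12\nabla_l\sigma_{jk}-\nabla_{(j}\sigma_{k)l}\big)&\ \longmapsto\ (n+1)\big(y\eth t+\tfrac12\bar y\eth w-\tfrac12y\ethb w\big),\\
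\tfrac n2\big(t\nabla_{(j}h_{k)}+\nabla_l(h^l\sigma_{jk})\big)&\ \longmapsto\ ny^2t-\tfrac n2\big(\eth(\bar yw)+\ethb(yw)\big),\\
-n\,\sigma_{l(j}\nabla^lh_{k)}&\ \longmapsto\ n\,(w\ethb y-y^2t),\\
-h_{(j}\zeta_{k)}&\ \longmapsto\ 2y\,\zeta(e).
\end{align*}
By (\ref{zeta}) we have $\zeta(e)=yt+\frac12(\eth t-\ethb w)$. By (\ref{closed}) we have $F-|h|^2=K-3|y|^2$ and $\ethb y=K-\Lambda-|y|^2+2iq$. Adding the terms gives
\begin{align*}
\eth\eth t&+6y\eth t+2(n+1)y^2t=\eth\ethb w+(2n+3)y\ethb w+(2n-1)\bar y\eth w\\
&-\big[n(n+1)(K-3|y|^2)+2n|y|^2-2(n-1)(K-\Lambda)+8inq\big]w .
\end{align*}
We factorise both sides, using (\ref{closed}), $(n-1)t=0$ and $6\Psi=3K-\Lambda+6iq$. The result is the constraint
\begin{equation}\label{master}
\boxed{\begin{aligned}
\big(\eth+(2n+3)y\big)&\big(\ethb+(2n-1)\bar y\big)w-(\eth+5y)(\eth+y)t\\
&=\big[6\Psi+(n-1)\big((n+2)F+4iq\big)\big]w .
\end{aligned}}
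\end{equation}

\begin{proposition}\label{step}
If two solutions of (\ref{ein}) agree to order $n-1$, then $\sigma$ satisfies (\ref{master}), and $t=0$ when $n\ge2$. If $\sigma=0$, they agree to order $n$.
\end{proposition}

\section{Solving the constraints}\label{solving}

\subsection{First order}{\bf The case where $n=1$.}
We compare $g$ with $g_0$, whose $\mu$ does not depend on $r$. Then $\sigma=\dot\mu|_{r=0}$. We denote this tensor for the metric $g_c$ by $\sigma_c$.

The tensor $\sigma$ depends on the cross-section \cite{LL1}. On $\cH$ the spacetime Hessian of $v$ has $vv$, $vj$ and $jk$ components $0$, $\frac12h_j$ and $\frac12\sigma_{jk}$. Since $\cH$ is totally geodesic, the Hessian of a function in directions tangent to $\cH$ depends only on its restriction to $\cH$. Applying this to $v-\frac12\psi$, with $\psi\in C^\infty(S)$, we see that passing to the cross-section $v=\frac12\psi$ subtracts from $\sigma$ the tensor
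\begin{equation}\label{gauge}
\nabla_j\nabla_k\psi-h_{(j}\nabla_{k)}\psi .
\end{equation}
We call such tensors \emph{pure gauge}.

As $\Psi$ has no zeros, we can define a real 1-form on $S$ with $e$-component $\omega$ by
\begin{equation}\label{omega}
(\ethb+\bar y)w-(\eth+y)t=6\Psi\omega .
\end{equation}
Equation (\ref{master}) with $n=1$ reads $(\eth+5y)(\Psi\omega)=\Psi w$. Because $\eth\Psi=-3y\Psi$, this is
\begin{equation}\label{womega}
w=(\eth+2y)\omega .
\end{equation}
Introduce the complex function
\[
\nu=t-\ethb\omega-\bar y\omega-y\bar\omega .
\]
Its imaginary part $-\im\ethb\omega$ is the curl of the 1-form, so $\int_S\im\nu=0$. From (\ref{closed}) and (\ref{womega}) we get
\begin{align*}
(\ethb+\bar y)w&=\eth\ethb\omega+2y\ethb\omega+\bar y\eth\omega+\big(2K+4\Psi-\tfrac43\Lambda\big)\omega,\\
(\eth+y)t&=(\eth+y)\nu+\eth\ethb\omega+y\ethb\omega+\bar y\eth\omega+y\eth\bar\omega+\big(2\bar\Psi-\tfrac23\Lambda\big)\omega .
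\end{align*}
When these are inserted in (\ref{omega}), the undifferentiated $\omega$ cancels. Since $\ethb\omega-\eth\bar\omega=\bar\nu-\nu$, what remains is
\begin{equation}\label{nu}
\boxed{(\eth+2y)\nu=y\bar\nu .}
\end{equation}

To solve (\ref{nu}) we write
\[
\nu=\frac{(\Gamma+2ibx)u_1+iu_2}{f^2\bar f}
\]
with smooth real functions $u_1,u_2$ on $S$. Constant $u_1,u_2$ give solutions, by (\ref{eth}). So (\ref{nu}) becomes $(\Gamma+2ibx)\eth u_1+i\eth u_2=0$, that is
\[
\Gamma*\der u_1+2bx\,\der u_1+\der u_2=0 .
\]
Its exterior derivative, $\der(\Gamma*\der u_1)+2b\,\der x\wedge\der u_1=0$, is an elliptic equation with no term of order zero. By the maximum principle $u_1$ is constant, and then so is $u_2$. Now
\[
\im\nu=-bu_1\Big(\frac x\Gamma\Big)'+u_2\frac{x}{\Gamma^2},
\]
and the area form is $\der x\wedge\der\varphi$. The condition $\int_S\im\nu=0$ therefore forces $u_1=0$.

If also $u_2=0$, then $\nu=0$ and the 1-form is closed, so $\omega=\eth\psi$ for a real function $\psi$. In that case (\ref{womega}) and the definition of $\nu$ say that $\sigma$ is the tensor (\ref{gauge}). Thus the solutions of (\ref{master}) with $n=1$ form, modulo pure gauge, a space of dimension at most one.

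To identify this space consider
\[
I(\sigma)=\int_S\Gamma\tr_\gamma\sigma .
\]
For the tensor (\ref{gauge}) the integrand is $\nabla^j(\Gamma\nabla_j\psi)+2b\,\partial_\varphi\psi$, so $I$ vanishes on pure gauge tensors. For $g_c$, the vector $\partial_\rho-\Gamma\partial_r$ is tangent to $\cH$, and variations of $S$ within $\cH$ preserve area. So $\frac12I(\sigma_c)$ is the derivative at $\rho=0$ of the area of the sphere $\{v=0,\ \rho={\rm const}\}$. By (\ref{gc}) this area is $|S|(R^2+a^2)/(b^2+a^2)+O(\rho^2)$. Hence
\[
I(\sigma_c)=\frac{4bc}{a^2+b^2}|S| .
\]
It follows that a solution with $I=0$ is pure gauge, and that $I(\sigma-\sigma_c)=0$ for exactly one $c$. If $\sigma$ is invariant under rotations, then so is $\sigma-\sigma_c$, and we may average the function $\psi$. Together with Proposition \ref{step} this proves:

\begin{proposition}\label{first}
There are a number $c\in\R$ and a cross-section in whose Gaussian null coordinates $g$ agrees with $g_c$ to order $1$. If $g$ is axisymmetric, the cross-section can be chosen invariant.
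\end{proposition}

\subsection{Higher orders}{\bf The case where $n\geq2$.}
Now $t=0$, and (\ref{master}) is complex linear in $w$ and invariant under rotations. So we may treat each Fourier mode separately. Let
\[
w=\frac{{\rm e}^{im\varphi}\,U(x)}{f^{n+1}\bar f^{\,n-1}},
\]
where $m$ is real, and put
\[
G=\frac{n+2}{f}-\frac{n-1}{\bar f}=\frac{3x-i(2n+1)b}{\Gamma},\qquad H=G+\frac{m\Gamma}Q .
\]
By (\ref{eth}), equation (\ref{master}) multiplied by $\Gamma$ becomes
\[
Q\big(\partial_x+H\big)\Big(\partial_x+\frac{Q'}Q-H\Big)U=\Gamma\big[6\Psi+(n-1)\big((n+2)F+4iq\big)\big]U .
\]
The left hand side expands to
\[
(QU')'+\Big[Q''-\frac{(Q'-m\Gamma)^2}{Q}-2mx-2m\Gamma G+Q'G-Q(G'+G^2)\Big]U .
\]
The second equation in (\ref{closed}) reads $B'/f=2\Psi-\frac23\Lambda+B/f^2-B/\Gamma$. Using it, its conjugate and the formula for $F$ in (\ref{data}), we find
\begin{align*}
\frac{Q'G-Q(G'+G^2)}{\Gamma}
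&=2(n+2)\Psi-2(n-1)\bar\Psi-2\Lambda+(n-1)(n+2)\frac{4b^2B}{\Gamma^2}\\
&=6\Psi+4i(n-1)q-2\Lambda+(n-1)(n+2)\Big(F+\frac A\Gamma\Big).
\end{align*}
The terms with $\Psi$, $q$ and $F$ cancel, and we are left with
\begin{equation}\label{ode}
\boxed{\begin{aligned}
(QU')'&+\Big[Q''-\frac{(Q'-m\Gamma)^2}{Q}-8mx-2\Lambda\Gamma\Big]U\\
&+\big[(n-1)(n+2)A+2i(2n+1)bm\big]U=0 .
\end{aligned}}
\end{equation}

The only non-real coefficient in (\ref{ode}) is a constant. Consequently
\[
\big(\im(QU'\bar U)\big)'=-2(2n+1)bm\,|U|^2 .
\]
The tensor $\sigma$ is smooth and $e$ is parallel along meridians, so $U$ and $\sqrt Q\,U'$ are bounded. Thus $QU'\bar U\to0$ at $x=\pm a$, and integration gives $U=0$ whenever $m\neq0$.

For $m=0$ the tensor $\sigma$ is smooth, trace-free and invariant. Such a tensor vanishes to second order at the poles, and $U=Qu$ with $u$ smooth on $[-a,a]$. Equation (\ref{ode}) turns into
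\[
Qu''+3Q'u'+\big[2Q''-2\Lambda\Gamma+(n-1)(n+2)A\big]u=0 .
\]
In the variable $\hat x=x/a$, with $P=(1-\hat x^2)(1+\delta\hat x^2)$, this is
\begin{equation}\label{sl}
\boxed{-\frac{(P^3u')'}{P^2}+\big(4-4\delta+2z+30\,\delta\hat x^2\big)u=(n-1)(n+2)A\,u .}
\end{equation}
Its coefficients depend only on $n$ and $z$. Let $\mathcal Z_n$ be the set of $z\in(-1,1)$ for which (\ref{sl}) has a non-zero solution in $C^\infty[-1,1]$. We have shown:

\begin{proposition}\label{higher}
Let $n\geq2$. Every trace-free solution $\sigma$ of (\ref{master}) is invariant under rotations. It is zero if $z\notin\mathcal Z_n$.
\end{proposition}

\begin{remark}
Up to a constant, $r^{n-2}w$ is the leading part of the difference of the curvature components $R(\partial_r,e,\partial_r,e)$. So for $n\ge2$ equation (\ref{master}) is a form of Teukolsky's equation \cite{Te} on the near-horizon geometry. The reduction of that equation to a self-adjoint angular problem is familiar from linear perturbation theory; see \cite{DR}, and \cite{HKS} for the exponents of Kerr--(anti-)de Sitter.
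\end{remark}

\subsection{The exceptional set}
In view of (\ref{area}) we define
\[
\boxed{\cE=\Big\{\frac{8\pi z}{1+z}\ :\ z\in\bigcup_{n\geq2}\mathcal Z_n\Big\}.}
\]

\begin{proposition}\label{exceptional}
Each $\mathcal Z_n$ is contained in $(-1,z_*)$ and has no accumulation point in $(-1,1)$. Hence $\cE$ is a countable subset of $(-\infty,(6-2\sqrt3)\pi)$.
\end{proposition}

\begin{proof}
For $z_*\leq z<1$ we have $0<\delta<1$ and $A\leq0$. The potential in (\ref{sl}) is then positive. Multiplying by $P^2\bar u$ and integrating, we get $u=0$.

For all $z\in(-1,1)$ the point $\hat x=1$ is a regular singular point of (\ref{sl}) with exponents $0$ and $-2$. The solutions which are smooth there are the multiples of the Frobenius solution $u_z$ with $u_z(1)=1$, and $u_z$ depends analytically on $z$. The equation is invariant under $\hat x\mapsto-\hat x$. So $u_z$ is smooth at $-1$ if and only if it is even or odd. Thus $\mathcal Z_n$ is the zero set of the analytic function $z\mapsto u_z(0)u_z'(0)$ on $(-1,1)$. By the first paragraph this function is not identically zero.
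\end{proof}

\begin{remark}\label{dense}
For $z=0$ equation (\ref{sl}) is solved by the Gegenbauer polynomial $C^{5/2}_{n-2}$, for every $n$. So $0\in\cE$, and the rigidity proved below is an effect of the cosmological constant.

The set $\cE$ is dense in $(-\infty,(6-2\sqrt3)\pi)$. Indeed, the $j$-th eigenvalue $\lambda_j(z)$ of the left hand side of (\ref{sl}) is continuous in $z$. By Weyl's law it is asymptotic to $(\pi j/\ell)^2$, where $\ell=\int_{-1}^1P^{-1/2}\der\hat x$. The analytic function $\ell^2A$ vanishes only at $z_*$, so it is not constant on any interval. On a given subinterval of $(-1,z_*)$ the oscillation of $\sqrt{\lambda_j/A}$ therefore tends to infinity with $j$. For large $j$ this function must take one of the values $\sqrt{(n-1)(n+2)}$.
\end{remark}

\section{Analytic spacetimes: Uniqueness and axial symmetry}\label{secan}

In this section and the next, $g$ is a solution of (\ref{ein}) with a rotating degenerate horizon and spherical cross-section. We write it in the Gaussian null coordinates given by Proposition \ref{first}.

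\begin{lemma}\label{coords}
If $g$ is analytic, then these coordinates are analytic.
\end{lemma}

\begin{proof}
The Killing field $\xi$ is analytic, and so is the totally geodesic hypersurface $\cH$. Hence the space of generators of $\cH$ is an analytic surface with an analytic metric. Its identification with the sphere (\ref{data}) is an isometry, so it is analytic. Locally, our cross-section is a graph $v=\frac12\psi$ over an analytic local cross-section. By (\ref{gauge}), the function $\nabla^j\nabla_j\psi-h^j\nabla_j\psi$ is the difference between $\tr\sigma$ for the analytic cross-section and $\tr\sigma_c$. Both are analytic, so $\psi$ is analytic by elliptic regularity. The Gaussian null coordinates of an analytic cross-section are analytic.
\end{proof}

\begin{theorem}\label{analytic}
Let $g$ be a smooth solution of $Ric=\Lambda g$ with a rotating degenerate Killing horizon and spherical cross-section $S$. Assume that $\Lambda|S|\notin\cE$. Then $g$ agrees to all orders with one of the metrics $g_c$, that is with an extremal Kerr--(anti-)de Sitter metric or with its near-horizon geometry. If $g$ is analytic, then $g=g_c$ near the horizon.
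\end{theorem}

\begin{proof}
Proposition \ref{first} gives agreement to order $1$. Suppose that the metrics agree to order $n-1$ with $n\geq2$. Since $z\notin\mathcal Z_n$, Propositions \ref{step} and \ref{higher} give $\sigma=0$, and hence agreement to order $n$. The last assertion follows from Lemma \ref{coords}.
\end{proof}

\begin{theorem}\label{axial}
Every analytic solution of $Ric=\Lambda g$ with a rotating degenerate Killing horizon and spherical cross-section is axisymmetric.
\end{theorem}

\begin{proof}
Let $g^\vartheta$ be the pull-back of (\ref{gnc}) by the rotation $\varphi\mapsto\varphi+\vartheta$, with $v$ and $r$ fixed. By Proposition \ref{first}, $g^\vartheta$ and $g$ agree to order $1$. Suppose that they agree to order $n-1$ with $n\geq2$. The corresponding $\sigma$ is invariant under rotations by Proposition \ref{higher}. It is also the difference between a tensor and its rotated copy, so its average over all rotations is zero. Hence $\sigma=0$. By induction and Lemma \ref{coords}, $g^\vartheta=g$ for all $\vartheta$.
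\end{proof}

\section{Smooth spacetimes: Unique continuation}\label{secsm}

\begin{theorem}\label{smooth}
Let $g$ be a smooth solution of $Ric=\Lambda g$ with a rotating degenerate Killing horizon and spherical cross-section $S$. Assume that either
\begin{itemize}
\item[(i)] $\Lambda|S|>(6-2\sqrt3)\pi$, or
\item[(ii)] $\Lambda|S|<(6-2\sqrt3)\pi$, $\Lambda|S|\notin\cE$, and $g$ is axisymmetric.
\end{itemize}
Then $g=g_c$ near the horizon for some $c\in\R$.
\end{theorem}

In both cases $g$ agrees with $\tilde g=g_c$ to all orders, by Proposition \ref{exceptional} and Theorem \ref{analytic}. In case (ii) both metrics are invariant under rotations. We must show that their difference vanishes. It is enough to treat $r>0$, since $(v,r)\mapsto(-v,-r)$ exchanges the two sides and replaces $c$ by $-c$.

In case (i) this step is already contained in \cite{Zh}. We include it because it takes only a few lines once case (ii) has been set up. We couple a wave equation for the curvature to transport equations for a parallel frame, a standard device in unique continuation for Einstein metrics; see \cite{IK,WY}.

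\subsection{A closed system for the difference}
Let $N=[0,r_0)\times S$, and let $\cV$ be the bundle $\R^2\oplus TS$, pulled back to $N$ and to the spacetime. On elements $(\lambda_1,\lambda_2,X)$ it has the Lorentzian metric $2\lambda_1\lambda_2+|X|_\gamma^2$. It also has the positive metric $\lambda_1^2+\lambda_2^2+|X|^2_\gamma$, which we use for norms. Let $D$ be the pull-back of the sum of the trivial connection and the Levi-Civita connection of $\gamma$. We write $D_S$ for its part along $S$.

Call a vector field on $\{r>0\}$ \emph{regular} if it has the form
\[
\lambda_1r\partial_r+\lambda_2r^{-1}\partial_v+X,
\]
where $(\lambda_1,\lambda_2,X)$ is a section of $\cV$ which is smooth on all of $N$. Call a tensor regular if its values on regular fields are smooth on $N$. Regular fields are closed under Lie brackets, and on them $g$ is smooth and non-degenerate up to $r=0$. By the Koszul formula the Levi-Civita connection preserves regular fields. In particular the curvature is regular.

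Given a vector $Y$ at a point with $r>0$, transport it parallelly along the $r$-line to $r=0$. If the result is $\lambda_1\partial_r+\lambda_2\partial_v+X$, put
\[
\theta(Y)=(r^{-1}\lambda_1,\,r\lambda_2,\,X).
\]
Then $\theta$ is an isometry from $g$ to the Lorentzian metric of $\cV$. We claim that it is regular. The parallel transport is smooth in $r$, is the identity at $r=0$, and preserves $\partial_r$ and $\der v=g(\partial_r,\cdot)$. So $\theta(r\partial_r)=l$, where $l=(1,0,0)$. For $Y\in TS$ we have $\lambda_2=0$ and $\lambda_1=O(r)$. For $Y=\partial_v$ we have $\lambda_2=1$ and $X=O(r)$, and then $2\lambda_1+|X|_\gamma^2=\alpha$ gives $\lambda_1=O(r^2)$. This proves the claim. Being an isometry, $\theta$ remains invertible on regular fields at $r=0$.

Use $\theta$ to transfer the Levi-Civita connection and the Riemann tensor to $\cV$. We obtain a connection $D+\Omega$, with $\Omega$ regular, and a smooth section $\bR$ of $\otimes^4\cV^*$ over $N$. By construction $\Omega(r\partial_r)$ is the constant $J={\rm diag}(1,-1,0)$. For $Y=r^{-1}\partial_v$, and for vector fields $Y$ on $S$, the structure equations give
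\begin{align*}
rD_r\big(\theta(Y)\big)&=\theta([r\partial_r,Y])+\Omega(Y)l-J\theta(Y),\\
rD_r\big(\Omega(Y)\big)&=\Omega([r\partial_r,Y])+[\Omega(Y),J]+\bR(l,\theta(Y)).
\end{align*}
Let $\Theta$ denote the pair $(\theta,\Omega)$, evaluated on regular fields. These equations, and the wave equation which follows from (\ref{ein}) and the Bianchi identity, have the form
\[
rD_r\Theta=\mathcal F_1(\Theta,\bR),\qquad \Box\bR=\mathcal F_2(\bR).
\]
Here $\mathcal F_1,\mathcal F_2$ are fibrewise polynomial maps which are the same for $g$ and $\tilde g$. On $v$-independent sections, $\Box$ is a second order operator in $rD_r$ and $D_S$. Its coefficients are smooth functions of $\Theta$, $rD_r\Theta$ and $D_S\Theta$.

Make the same construction for $\tilde g$ and put
\[
W=\bR-\tilde\bR,\qquad Z=\big(\Theta-\tilde\Theta,\ D_S(\Theta-\tilde\Theta)\big).
\]
Both vanish to infinite order at $r=0$. Subtract the transport equations, and note that $D_r$ commutes with $D_S$. For the wave equations write
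\[
\tilde\Box W=(\tilde\Box-\Box)\bR+\mathcal F_2(\bR)-\mathcal F_2(\tilde\bR).
\]
After decreasing $r_0$ we obtain
\begin{equation}\label{ineq}
\boxed{\begin{aligned}
|\tilde\Box W|&\leq C\big(|Z|+|W|\big),\\
|rD_rZ|&\leq C\big(|Z|+|W|+|rD_rW|+|D_SW|\big).
\end{aligned}}
\end{equation}
If $Z=0$ near $r=0$, then $\theta=\tilde\theta$ and so $g=\tilde g$ there.

We now pass to the coordinates $(\rho,x,\varphi)$ of (\ref{gc}). They give a second product decomposition of $N$ near $r=0$. It agrees with the first at $r=0$ and commutes with rotations, and $r/\rho$ is smooth and positive. The vector fields on $N$ tangent to $r=0$ are generated by $r\partial_r$ and $TS$, and equally by $\rho\partial_\rho$ and the new $TS$. Parallel transport by $D$ along the $\rho$-lines identifies $\cV$ with the pull-back under the new projection. From now on $D$ is the corresponding pull-back connection. It differs from the old one by a smooth 1-form on $N$. These changes only affect the constant in (\ref{ineq}).

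As $A\neq0$, we can define $s$ by $\der s=-|\hat A|^{-1/2}\der\rho/\rho$. The horizon is at $s=+\infty$. The sections $W$, $Z$ and their derivatives decay faster than every exponential in $s$. We use the measure $\Gamma^{-1}{\rm vol}_\gamma$ on $S$, and its product with $\der s$. The operator
\[
L=1-\Gamma\gamma^{jk}D_jD_k
\]
is then positive and self-adjoint, and (\ref{inv}) gives
\begin{equation}\label{box}
\Sigma\,\tilde\Box={\rm sgn}(A)\,\partial_s^2-\frac{2(R+b)}{|\hat A|^{1/2}}\,\partial_sD_\varphi-L+\mathcal B .
\end{equation}
Here $\mathcal B$ is a first order operator in $\partial_s$ and $D_S$. Its coefficients are smooth on $N$, so they converge uniformly as $s\to\infty$. Finally, the vector field $V=-|A|^{-1/2}r\partial_r$ has bounded divergence, and $V(s)\to1$ uniformly as $s\to\infty$.

\subsection{The Nariai branch}{\bf The case where $A<0$.}
For large $s$ define
\[
E(s)=\|\partial_sW\|^2_{L^2(S)}+\|L^{1/2}W\|^2_{L^2(S)}+\int_S V(s)\,|Z|^2 .
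\]
The coefficient of the mixed term in (\ref{box}) depends only on $s$, and $D_\varphi$ is skew-adjoint. So this term does not contribute to $E'$. The derivative of the last integral is the integral over $S$ of ${\rm div}(|Z|^2V)$. Hence (\ref{ineq}) gives $E'\geq-CE$, and ${\rm e}^{Cs}E(s)$ is non-decreasing. It tends to zero, so $E=0$ for large $s$. This proves Theorem \ref{smooth} in case (i).

\subsection{The black hole branch}{\bf The case where $A>0$.}
Now the operator (\ref{box}) is of mixed type, but it is elliptic on invariant sections. Its first order terms are neither small nor decaying. We handle them by bounding a resolvent on a sequence of vertical lines, as in the work of Agmon and Nirenberg \cite{AN}. The lines are found by opening an artificial gap in the spectrum, a device due to Markus and Matsaev; see \cite{Ma}.

\begin{lemma}\label{lines}
Let $\sT$ be a self-adjoint operator with compact resolvent which has $O(\tau)$ eigenvalues in $[-\tau,\tau]$, counted with multiplicity. Let $\sB$ be bounded. Then there are $\tau_j\to\infty$ and a constant $C$ such that $\|(\sT+\sB-\lambda)^{-1}\|\leq C$ whenever $\re\lambda=-\tau_j$.
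\end{lemma}

\begin{proof}
Let $\kappa=2\|\sB\|+1$. By the bound on the number of eigenvalues, there are $N_0$ and $p_j\to-\infty$ such that $[p_j-\kappa-1,p_j+\kappa+1]$ contains at most $N_0$ eigenvalues. Let $\mathsf K_j$ be $2(\kappa+1)$ times the spectral projection of this interval. Then $\sT+\mathsf K_j$ has no spectrum in the interior of the interval. So on the strip $|\re\lambda|<1$ the operator
\[
\mathsf G_j(\lambda)=(\sT+\mathsf K_j+\sB-p_j-\lambda)^{-1}
\]
exists and has norm at most $2/\max(\kappa,|\im\lambda|)$. Moreover
\[
\sT+\sB-p_j-\lambda=\big(1-\mathsf K_j\mathsf G_j(\lambda)\big)\mathsf G_j(\lambda)^{-1}.
\]
The operators $\mathsf K_j\mathsf G_j$ have rank at most $N_0$. The holomorphic functions $d_j=\det(1-\mathsf K_j\mathsf G_j)$ are therefore uniformly bounded on the strip. They tend to $1$ as $|\im\lambda|\to\infty$, uniformly in $j$. By Montel's theorem a subsequence converges locally uniformly to a holomorphic function $d\not\equiv0$.

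Choose $\epsilon\in(-1,1)$ such that $d$ has no zero on the line $\re\lambda=\epsilon$. For large $j$ in the subsequence, $|d_j|$ has a positive lower bound on this whole line, independent of $j$. Cramer's rule on the range of $\mathsf K_j$ then bounds $(1-\mathsf K_j\mathsf G_j)^{-1}$ uniformly on the line. Take $\tau_j=-p_j-\epsilon$.
\end{proof}

Let $\mathsf H$ be the complexified space of rotation invariant $L^2$ sections of $\otimes^4\cV^*$ over $S$. This bundle is a finite sum of line bundles of various spins $p$. On the unit round sphere, the connection Laplacian on invariant sections of spin $p$ has the simple eigenvalues $j(j+1)-p^2$, with $j\geq|p|$. The $L^2$ and $H^1$ norms for our metric are equivalent to the round ones. By the min-max principle, $L^{1/2}$ has $O(\tau)$ eigenvalues below $\tau$ on $\mathsf H$.

On invariant sections $D_\varphi$ acts as a bundle endomorphism. The mixed term in (\ref{box}) is therefore of first order. For an invariant section $W_0$, the pair $\Phi=(L^{1/2}W_0,\partial_sW_0)$ satisfies
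\[
\partial_s\Phi=\big(\sT+\sB(s)\big)\Phi+\big(0,\Sigma\,\tilde\Box W_0\big),\qquad
\sT=\begin{pmatrix}0&L^{1/2}\\L^{1/2}&0\end{pmatrix}.
\]
The operators $\sB(s)$ are bounded on $\mathsf H\oplus\mathsf H$ and converge in norm to an operator $\sB$. Let $\tau=\tau_j$ be given by Lemma \ref{lines}. Write $\|\cdot\|_\tau$ for the $L^2$ norm on the cylinder after multiplication by ${\rm e}^{\tau s}$.

Suppose that $W_0$ vanishes for $s\leq s_0$ and decays, with its derivatives, faster than every exponential. The Fourier transform in $s$ and Lemma \ref{lines} give
\[
\|\Phi\|_\tau\leq C\|(\partial_s-\sT-\sB)\Phi\|_\tau ,
\]
with $C$ independent of $j$ and $s_0$. Fix $s_0$ so large that $C\|\sB(s)-\sB\|\leq\frac12$ and $V(s)\geq\frac12$ for $s\geq s_0$. Integration by parts gives $\tau\|W_0\|_\tau\leq\|\partial_sW_0\|_\tau$. With $\partial=(\partial_s,D_S)$ we conclude that
\begin{equation}\label{carl1}
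\tau\|W_0\|_\tau+\|\partial W_0\|_\tau\leq C\|\tilde\Box W_0\|_\tau .
\end{equation}
If $Z_0$ has the same support and decay properties, then the integral of ${\rm div}({\rm e}^{2\tau s}|Z_0|^2V)$ is zero. For large $\tau$ this gives
\begin{equation}\label{carl2}
\tau\|Z_0\|_\tau\leq C\|D_VZ_0\|_\tau .
\end{equation}

Take $W_0=\chi W$ and $Z_0=\chi Z$, where $\chi(s)$ is smooth, equal to $0$ for $s\leq s_0$ and to $1$ for $s\geq s_0+1$. From (\ref{ineq}), (\ref{carl1}) and (\ref{carl2}) we get
\begin{align*}
\tau\|W_0\|_\tau+\|\partial W_0\|_\tau&\leq C\big(\|Z_0\|_\tau+\|W_0\|_\tau+{\rm e}^{\tau(s_0+1)}\big),\\
\tau\|Z_0\|_\tau&\leq C\big(\|Z_0\|_\tau+\|W_0\|_\tau+\|\partial W_0\|_\tau+{\rm e}^{\tau(s_0+1)}\big).
\end{align*}
Add $\tau^{-1/2}$ times the second inequality to the first. For large $j$ all the norms on the right are absorbed by the left hand side, leaving
\[
\|Z_0\|_{\tau_j}\leq C{\rm e}^{\tau_j(s_0+1)} .
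\]
Letting $j\to\infty$ gives $Z=0$ for $s>s_0+1$. This proves case (ii) and completes the proof of Theorem \ref{smooth}. \qed

\section{Summary and outlook}

Outside the countable set $\cE$, an analytic Einstein spacetime with a rotating degenerate horizon is, near the horizon, extremal Kerr--(anti-)de Sitter or its near-horizon geometry. On the Nariai branch there are no exceptional values and smoothness suffices. On the black hole branch, an axisymmetric solution with $\Lambda|S|\notin\cE$ which differs from these two models near its horizon cannot be smooth there, whatever its behaviour at infinity.

Two questions are not settled here. First, we do not know whether uniqueness really fails at the non-zero points of $\cE$. There (\ref{master}) has an extra solution, but extending it to an exact Einstein metric leads to a small divisor problem. Second, for smooth metrics we have proved only agreement to infinite order when $A=0$, and when $A>0$ and axial symmetry is not assumed.

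\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. {\bf 16} (1963), 121--239.

\bibitem{Ca} B. Carter, \emph{Hamilton--Jacobi and Schr\"odinger separable solutions of Einstein's equations}, Comm. Math. Phys. {\bf 10} (1968), 280--310.

\bibitem{DL} M. Dunajski and J. Lucietti, \emph{Intrinsic rigidity of extremal horizons}, J. Differential Geom., arXiv:2306.17512.

\bibitem{DR} M. Durkee and H. S. Reall, \emph{Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes}, Phys. Rev. D {\bf 83} (2011), 104044.

\bibitem{HKS} G. T. Horowitz, M. Kolanowski and J. E. Santos, \emph{Almost all extremal black holes in AdS are singular}, JHEP {\bf 01} (2023), 162, arXiv:2210.02473.

\bibitem{HLZ} Y. Huang, J. Li and X.-P. Zhu, \emph{Nonexistence of multiple black holes in stationary analytic vacuum spacetimes}, arXiv:2611.03766.

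\bibitem{IK} A. D. Ionescu and S. Klainerman, \emph{On the local extension of Killing vector-fields in Ricci flat manifolds}, J. Amer. Math. Soc. {\bf 26} (2013), 563--593.

\bibitem{Ka} D. Katona, \emph{Uniqueness of extremal charged black holes in de Sitter}, arXiv:2403.08467.

\bibitem{KL} D. Katona and J. Lucietti, \emph{Uniqueness of the extremal Schwarzschild de Sitter spacetime}, Lett. Math. Phys. {\bf 114} (2024), arXiv:2309.04238.

\bibitem{KuL} H. K. Kunduri and J. Lucietti, \emph{A classification of near-horizon geometries of extremal vacuum black holes}, J. Math. Phys. {\bf 50} (2009), 082502.

\bibitem{LL1} C. Li and J. Lucietti, \emph{Transverse deformations of extreme horizons}, Class. Quantum Grav. {\bf 33} (2016), 075015.

\bibitem{LL2} C. Li and J. Lucietti, \emph{Electrovacuum spacetime near an extreme horizon}, Adv. Theor. Math. Phys. {\bf 23} (2019), arXiv:1809.08164.

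\bibitem{Ma} A. S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, Transl. Math. Monographs {\bf 71}, Amer. Math. Soc., 1988.

\bibitem{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of cosmological Cauchy horizons}, Comm. Math. Phys. {\bf 89} (1983), 387--413.

\bibitem{NR} P. Nurowski and M. Randall, \emph{Generalized Ricci solitons}, J. Geom. Anal. {\bf 26} (2016), 1280--1345.

\bibitem{Te} S. A. Teukolsky, \emph{Perturbations of a rotating black hole. I}, Astrophys. J. {\bf 185} (1973), 635--647.

\bibitem{WY} W. W. Wong and P. Yu, \emph{On strong unique continuation of coupled Einstein metrics}, Int. Math. Res. Not. (2012), 544--560.

\bibitem{Zh} Y. Zhou, \emph{Smooth rigidity near extremal horizons}, arXiv:2611.11495.

\end{thebibliography}

\end{document}
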